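\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[letterpaper, margin=1.1in]{geometry}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\mR{\mathcal R}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates for Dirac operators: a short proof]
{A short proof of the limiting absorption principle and Strichartz estimates for Dirac operators}
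\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform limiting absorption principle and the Strichartz estimates of Erdo\u{g}an, Goldberg and Green for Dirac operators with a large matrix potential in $\R^n$, $n\ge2$. One energy identity in the radial variable controls the resolvent at all energies away from the thresholds, and a compactness argument controls it near regular thresholds. The potential does not have to be continuous.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac equation with a potential,
\be\label{dirac}
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta,
\ee
for $\psi:\R^n\times\R\to\C^{2^N}$, where $n\ge2$, $N=\lfloor\frac{n+1}2\rfloor$ and $m\ge0$. The Hermitian matrices $\alpha_1,\dots,\alpha_n,\beta$ anticommute in pairs, and each has square $I$. Consequently $D_m^2=-\Delta+m^2$. If $V$ is bounded, Hermitian and tends to zero at infinity, then $H$ is self-adjoint on the Sobolev space $H^1$, with essential spectrum $(-\infty,-m]\cup[m,\infty)$; see \cite{Thaller}. Let $P_c$ be the projection onto its continuous spectral subspace. As usual, $A\les B$ means $A\le CB$, and $a-$ stands for $a-\eps$ with some fixed $\eps>0$.

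Erdo\u{g}an, Goldberg and Green \cite{EGG} proved the following two theorems for continuous potentials. Regularity of the thresholds $\pm m$ is recalled in Definition~\ref{def:reg}.

\begin{theorem}\label{thm:main}
Let $V$ be measurable and Hermitian, with $|V(x)|\les\la x\ra^{-1-}$ if $m=0$ and $|V(x)|\les\la x\ra^{-2-}$ if $m>0$. Suppose that the thresholds are regular. If $m>0$, then
\be\label{eq:massive}
\|\la\nabla\ra^{-\theta}e^{-itH}P_cf\|_{L^p_tL^q_x}\les\|f\|_2
\ee
whenever
\[
\theta\ge\frac12+\frac1p-\frac1q,\qquad \frac2p+\frac nq=\frac n2,\qquad 2\le q<\frac{2n}{n-2}.
\]
If $m=0$, then
\be\label{eq:massless}
\||\nabla|^{-\theta}e^{-itH}P_cf\|_{L^p_tL^q_x}\les\|f\|_2
\ee
whenever
\[
\theta=\frac n2-\frac1p-\frac nq,\qquad \frac2p+\frac{n-1}q\le\frac{n-1}2,\qquad p>2,\quad 2\le q<\infty.
\]
\end{theorem}

For the free flow $e^{-itD_m}$ these are the known Klein--Gordon and wave estimates, see \cite[Appendix]{DF} and \cite{KT}. The work lies in the resolvent bounds that transfer them to $H$.

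\begin{theorem}\label{thm:limap}
Let $V$ be measurable and Hermitian, with $|V(x)|\les\la x\ra^{-1-}$. For every $\sigma>\frac12$ and every $\lambda_0>m$,
\be\label{eq:limap}
\sup_{|\lambda|\ge\lambda_0}\|\la x\ra^{-\sigma}(H-(\lambda\pm i0))^{-1}\la x\ra^{-\sigma}\|_{2\to2}<\infty,
\ee
where the boundary values exist in operator norm. Under the hypotheses of Theorem~\ref{thm:main} the supremum may be taken over all $|\lambda|>m$, with $\sigma>\frac12$ if $m=0$ and $\sigma>1$ if $m>0$.
\end{theorem}

Along the way we obtain a version for complex energies, which contains \cite[Corollary~1.3]{EGG} for Hermitian $V$.

\begin{cor}\label{cor:complex}
Let $V$, $\sigma$ and $\lambda_0$ be as in \eqref{eq:limap}. Then $H$ has no eigenvalues outside $[-m,m]$, and
\be\label{eq:complex}
\sup_{z\notin\R,\ |\Re z|\ge\lambda_0}\|\la x\ra^{-\sigma}(H-z)^{-1}\la x\ra^{-\sigma}\|_{2\to2}<\infty.
\ee
\end{cor}

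The weighted norm of the free Dirac resolvent does not tend to zero at high energy \cite{Yam}, so a large potential is never a small perturbation. In \cite{EGG} this is overcome by the method of \cite{EGS}. The free resolvent is cut into narrow cones, and the resulting products in the Neumann series are sorted by direction and estimated with oscillatory integral bounds. Bounded energies need two further results: the limiting absorption principle of Georgescu and M\u{a}ntoiu \cite{GM} and the absence of embedded eigenvalues \cite{BG,BC}. Another approach, for $n=3$ and $m=0$, is to square the operator. This was done by D'Ancona and Okamoto \cite{DO} under conditions on the structure and the derivatives of $V$.

We replace the high energy argument and the two results on bounded energies by a single inequality, valid for $\sigma>\frac12$ and all real $|\lambda|\ge\lambda_0$:
\be\label{eq:key}
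|\lambda|\int\la x\ra^{-2\sigma}|u|^2\,dx\les\int|(H-\lambda)u|\,\big(|\nabla u|+|\lambda||u|\big)\,dx,\qquad u\in H^1.
\ee
Its proof uses the product rule, the anticommutation relations and the Cauchy--Schwarz inequality. The inequality holds for non-Hermitian $V$ as well, but self-adjointness is needed to pass from it to the resolvent. We therefore do not recover the remark in \cite{EGG} that their high energy argument also applies to continuous non-Hermitian potentials. That remark is not part of either theorem.

The method behind \eqref{eq:key} comes from the theory of Schr\"odinger operators. Energies on spheres go back to Kato \cite{Kato59}, and were combined with Carleman weights by Cardoso and Vodev \cite{CV} and by Datchev \cite{Dat}. The closest precedent is the work of Vodev \cite{Vod}, who absorbed large bounded magnetic potentials by means of a bounded Carleman weight. See \cite{MPS} for dimension two and \cite{LSV} for all energies away from zero. From Shapiro \cite{Sh1,Sh2} we take the use of a multiplier that vanishes at the origin, together with a second estimate centered at a different point. For Dirac operators, Carleman inequalities with no derivative on $V$ were found by Berthier and Georgescu \cite{BG} and extended to all dimensions by Boussa\"\i d and Comech \cite{BC}. In the form used there to exclude embedded eigenvalues, they apply outside a large ball and lose a factor $|x|$.

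What we add is the choice of energy in Lemma~\ref{lem:identity}. Applying a Schr\"odinger estimate to the squared equation puts a derivative on $Vu$, and one then has to move the estimate to negative Sobolev spaces, as in \cite{Vod,MPS}. We instead take the Schr\"odinger energy and replace the radial derivative in it by the expression that the free Dirac equation gives for that derivative. Then $Vu$ is never differentiated.

Section~\ref{sec:setup} reduces the Strichartz estimates to resolvent bounds, and Section~\ref{sec:free} collects what we need about the free resolvent. Energies near the thresholds are treated in Section~\ref{sec:small}, and all other energies in Section~\ref{sec:high}. The pieces are assembled in Section~\ref{sec:real}.

\section{The basic setup}\label{sec:setup}

Write $w=\la x\ra^{-\sigma}$, and let $L^2_\sigma$ be the space with norm $\|w^{-1}f\|_2$. For $z\notin\R$ set
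\[
\mR_V(z)=(H-z)^{-1},\qquad \mR_0(z)=(D_m-z)^{-1}.
\]
A bound for $w\mR_V(z)w$ persists when $\sigma$ is increased. We may therefore take $\sigma$ as close to its lower limit, $\frac12$ or $1$, as we please.

Since $\|\nabla(wu)\|_2=\|D_0(wu)\|_2$ and $|\nabla w|\les w$, for each $\sigma\ge0$ we have
\be\label{eq:elliptic}
\|w\nabla u\|_2\les\|w(H-z)u\|_2+(1+|z|)\|wu\|_2,\qquad u\in H^1,\ z\in\C.
\ee

Let $\Omega=\{\lambda\in\R:|\lambda|>m\}$, and let $P_\Omega$ be the corresponding spectral projection of $H$. Kato's smoothing theorem (\cite{Kato66}, \cite[Theorems XIII.25 and XIII.30]{RS4}) states that the condition
\be\label{eq:smooth}
\sup_{z\notin\R,\ \Re z\in\Omega}\|w[\mR_V(z)-\mR_V(\bar z)]w\|_{2\to2}<\infty
\ee
implies $\|we^{-itH}P_\Omega f\|_{L^2_tL^2_x}\les\|f\|_2$. The next step is the argument of Rodnianski and Schlag \cite{RS}, which is also used in \cite{EGG}.

\begin{prop}\label{prop:kato}
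Suppose that $V$ is Hermitian, $|V|\les w^2$ with $\sigma>0$, and \eqref{eq:smooth} holds for both $\mR_V$ and $\mR_0$. Then \eqref{eq:massive} holds if $m>0$, and \eqref{eq:massless} holds if $m=0$.
\end{prop}

\begin{proof}
The spectrum of $H$ in $[-m,m]$ is countable, so $P_c=P_\Omega P_c$. By Kato's theorem for $H$, the function $F(s)=w^{-1}Ve^{-isH}P_cf$ satisfies $\|F\|_{L^2_sL^2_x}\les\|f\|_2$. Let $\Lambda$ be $\la\nabla\ra^{-\theta}$ or $|\nabla|^{-\theta}$, as appropriate. Duhamel's formula reads
\[
\Lambda e^{-itH}P_cf=\Lambda e^{-itD_m}P_cf-i\int_0^t\Lambda e^{-i(t-s)D_m}wF(s)\,ds.
\]
The free Strichartz estimate bounds the first term. The same estimate and the dual of the smoothing estimate for $D_m$ give
\[
\Big\|\int_\R\Lambda e^{-i(t-s)D_m}wF(s)\,ds\Big\|_{L^p_tL^q_x}
\les\Big\|\int_\R e^{isD_m}wF(s)\,ds\Big\|_2\les\|F\|_{L^2_sL^2_x}
\]
for every $F$. All the exponents in Theorem~\ref{thm:main} have $p>2$. By the Christ--Kiselev lemma \cite{CK}, the bound therefore survives when $s$ is restricted to lie between $0$ and $t$.
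\end{proof}

\section{Properties of the free resolvent}\label{sec:free}

Let $R_0(\zeta)=(-\Delta-\zeta)^{-1}$ for $\zeta\in\C\setminus[0,\infty)$. With $\zeta=z^2-m^2$,
\be\label{eq:factor}
\mR_0(z)=(D_m+z)R_0(\zeta)=(D_0+z-m)R_0(\zeta)+m(I+\beta)R_0(\zeta).
\ee
We quote three classical facts about $R_0$.
\begin{itemize}
\item[(a)] If $\sigma>\frac12$, then $wR_0(\zeta)w$ and $w\nabla R_0(\zeta)w$ extend continuously in norm from each of the half-planes $\pm\Im\zeta>0$ to $(0,\infty)$, see \cite[Theorem 4.1]{Agmon}.
\item[(b)] If $n\ge3$, then $|x|^{-1}R_0(\zeta)|x|^{-1}$ is bounded on $L^2$ uniformly in $\zeta$, see \cite{KY}.
\item[(c)] If $n=2$, the kernel of $R_0(\zeta)$ is $\frac1{2\pi}K_0(\sqrt{-\zeta}\,|x-y|)$, with the principal square root. For $\Re t>0$ and $0<\eps\le1$ the Bessel function satisfies $K_0(t)=-\log(t/2)-\gamma_E+O(|t|^\eps)$, where $\gamma_E$ is Euler's constant. This follows from its expansions at $0$ and $\infty$, see \cite[Sections 9.6 and 9.7]{AS}.
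\end{itemize}
The next bound is a form of the Agmon--H\"ormander estimate \cite{AH}. We include the familiar proof by reduction to one variable, since we need uniformity as $\zeta\to0$.

\begin{lemma}\label{lem:free}
If $\sigma>\frac12$, then $w\nabla R_0(\zeta)w$ and $|\zeta|^{1/2}wR_0(\zeta)w$ are bounded on $L^2$ uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Let $X_j=L^1_{x_j}L^2_{x'}$ and $X_j^*=L^\infty_{x_j}L^2_{x'}$, where $x'$ denotes the remaining variables. Then $L^2_\sigma\subset X_j$ and $X_j^*\subset L^2_{-\sigma}$. By Plancherel's theorem in $x'$, a Fourier multiplier maps $X_j$ to $X_j^*$ if its inverse Fourier transform in $\xi_j$ is bounded. For $\xi_j/(|\xi|^2-\zeta)$ this transform is $\frac i2\sgn(x_j)\exp(-|x_j|\sqrt{|\xi'|^2-\zeta}\,)$, which has modulus at most $\frac12$. This proves the first claim.

Let $\nu=|\zeta|^{1/2}$, take $\chi\in C_c^\infty(\{|\xi|<\frac12\})$ equal to $1$ near $0$, and put $b_j(\xi)=(1-\chi(\xi))\xi_j|\xi|^{-2}$. Then
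\[
\frac{\nu}{|\xi|^2-\zeta}=\frac{\nu\chi(\xi/\nu)}{|\xi|^2-\zeta}+\sum_{j=1}^nb_j(\xi/\nu)\,\frac{\xi_j}{|\xi|^2-\zeta}.
\]
The first term has norm $O(1)$ in $L^1_{\xi_1}$, so it maps $X_1$ to $X_1^*$. Each $b_j$ is a symbol of order $-1$ and so has an integrable inverse Fourier transform. Hence $b_j(\xi/\nu)$ is a bounded multiplier on $X_j$, uniformly in $\nu$.
\end{proof}

Let $G_0$ be convolution with the standard fundamental solution of $-\Delta$, which is $-\frac1{2\pi}\log|x|$ when $n=2$, and let $G=D_0G_0+m(I+\beta)G_0$. If $n=2$ and $m>0$, define
\[
\Pi g=\tfrac12(I+\beta)\int_{\R^2}g\,dx,\qquad c(z)=-\frac m\pi\Big(\log\frac{\sqrt{m^2-z^2}}2+\gamma_E\Big),
\]
where $\Pi g$ is viewed as a constant function. Note that $|c(z)|\to\infty$ as $z\to m$, while $c(z)-c(\bar z)$ stays bounded. In all other cases set $\Pi=0$ and $c=0$. Call $\sigma$ \emph{admissible} if $\sigma>\frac12$ when $m=0$, and $\sigma>1$ when $m>0$.

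\begin{lemma}\label{lem:expansion}
Let $\sigma$ be admissible. For nonreal $z$ near $m$,
\[
\mR_0(z)=c(z)\Pi+B(z),
\]
where the operators $B(z):L^2_\sigma\to L^2_{-\sigma}$ are uniformly bounded and converge strongly to $G$ as $z\to m$.
\end{lemma}

\begin{proof}
We treat the two terms on the right of \eqref{eq:factor}. Take $s\le\sigma$ with $\frac12<s<1$. Since $|z-m|\le|\zeta|^{1/2}$, Lemma~\ref{lem:free} bounds $(D_0+z-m)R_0(\zeta)$ uniformly from $L^2_s$ to $L^2_{-s}$. The operator $D_0G_0$ is bounded between the same spaces, by the H\"older and Hardy--Littlewood--Sobolev inequalities. If $\hat g\in C_c^\infty(\R^n\setminus\{0\})$, then clearly $(D_0+z-m)R_0(\zeta)g\to D_0G_0g$ in $L^2$. Such $g$ are dense in $L^2_s$ because $s<\frac n2$, so the convergence is strong. This settles the case $m=0$.

Let $m>0$. If $n\ge3$, the same reasoning with $1<s<\frac32$, and with (b) in place of Lemma~\ref{lem:free}, shows that $R_0(\zeta)\to G_0$ strongly and boundedly. If $n=2$, then by (c) the kernel of $m(I+\beta)(R_0(\zeta)-G_0)-c(z)\Pi$ is $O(|\zeta|^{\eps/2}|x-y|^\eps)$. For $\eps<\sigma-1$ this kernel and that of $G_0$ are Hilbert--Schmidt from $L^2_\sigma$ to $L^2_{-\sigma}$, and the norm of the former tends to zero.
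\end{proof}

\section{Energies close to the thresholds}\label{sec:small}

In this section $V$ has the decay required in Theorem~\ref{thm:main}, and $\sigma$ is admissible and so small that $|V|\les\la x\ra^{-2\sigma-}$.

\begin{defin}\label{def:reg}
The threshold $m$ is \emph{regular} if $u=0$ is the only $u\in L^2_{-\sigma}$ with
\be\label{eq:res}
u+GVu\in\Ran\Pi,\qquad \Pi Vu=0.
\ee
The threshold $-m$ is regular if $m$ is regular for $-H$, which is an operator of the form \eqref{dirac} with matrices $-\alpha_j$, $-\beta$ and potential $-V$.
\end{defin}

By Lemma~\ref{lem:expansion}, a solution of \eqref{eq:res} lies in $L^2_{-s}$ for every admissible $s$. The choice of $\sigma$ is thus immaterial.

The assumption made in \cite{EGG} implies this one. When $\Pi=0$, it is the invertibility of $I+GV$ on $L^2_{-\sigma}$, and we ask only for injectivity. For $n=2$ and $m>0$, the authors refer to \cite{EG}; see also \cite{EGT}. There one factors $V=v^*Uv$ with $U$ a diagonal matrix of signs, and requires $Q(U+vGv^*)Q$ to be invertible on $QL^2$. Here $Q$ projects orthogonally to the nonzero function $ve_1$, where $e_1$ spans $\Ran\Pi$. If $u$ solves \eqref{eq:res} with $u+GVu=e$, then $\varphi=Uvu$ satisfies $Q\varphi=\varphi$ and $(U+vGv^*)\varphi=ve$. Invertibility forces $\varphi=0$. Hence $Vu=0$ and $ve=0$, so that $u=e=0$.

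The bound near the threshold now follows from a standard compactness argument.

\begin{prop}\label{prop:low}
If $m$ is regular, then $\|w\mR_V(z)w\|_{2\to2}$ is bounded for nonreal $z$ in a neighborhood of $m$. The same holds for $-m$.
\end{prop}

\begin{proof}
It is enough to consider $m$. If the claim fails, there are nonreal $z_j\to m$ and $u_j\in H^1$ such that $\|wu_j\|_2=1$ and $f_j=(H-z_j)u_j\to0$ in $L^2_\sigma$. By \eqref{eq:elliptic} and Rellich's theorem, we may assume that $u_j\to u$ weakly in $L^2_{-\sigma}$ and strongly in $L^2_{\rm loc}$. Since $w^{-2}V$ is bounded and vanishes at infinity, $g_j=f_j-Vu_j$ converges to $-Vu$ in $L^2_\sigma$. Now
\[
u_j=\mR_0(z_j)g_j=c(z_j)\Pi g_j+B(z_j)g_j,
\]
and the last term converges to $-GVu$ in $L^2_{-\sigma}$ by Lemma~\ref{lem:expansion}. So $c(z_j)\Pi g_j$ is bounded in the space $\Ran\Pi$, whose dimension is at most one, and we may assume that it converges to some $e$. Also $\Pi Vu=0$, because either $\Pi=0$ or $|c(z_j)|\to\infty$. We conclude that $u_j\to u=e-GVu$ in the norm of $L^2_{-\sigma}$. Thus $u$ solves \eqref{eq:res} and $\|wu\|_2=1$, contrary to regularity.
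\end{proof}

\section{The intermediate and high energies limiting absorption principle}\label{sec:high}

Fix $\lambda_0>m$ and $0<\delta\le1$, and let $\sigma=\frac{1+\delta}2$. The heart of the paper is the following statement.

\begin{prop}\label{prop:key}
Let $V$ be measurable with $|V(x)|\le C_V(1+|x|)^{-1-2\delta}$. Then \eqref{eq:key} holds for all real $|\lambda|\ge\lambda_0$, with a constant depending only on $n$, $m$, $\lambda_0$, $\delta$ and $C_V$.
\end{prop}

Before proving it we deduce the resolvent bound.

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
We may take $\delta$ so small that Proposition~\ref{prop:key} applies. Since $\lambda_0>m$ is arbitrary, \eqref{eq:key} rules out eigenvalues with $|\lambda|>m$. Let $z=\lambda+i\gamma$ with $|\lambda|\ge\lambda_0$. We may assume $0<|\gamma|\le1$, as \eqref{eq:complex} is trivial for $|\gamma|>1$. For $f\in L^2_\sigma$ put $u=\mR_V(z)f$. Self-adjointness gives
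\[
|\gamma|\|u\|_2\le\|f\|_2,\qquad |\gamma|\|u\|_2^2=\Big|\Im\int\bar u\cdot f\,dx\Big|\le\|w^{-1}f\|_2\|wu\|_2.
\]
Insert $(H-\lambda)u=f+i\gamma u$ in \eqref{eq:key}, and apply \eqref{eq:elliptic} with the weights $w$ and $1$:
\begin{align*}
|\lambda|\|wu\|_2^2&\les\|w^{-1}f\|_2\big(\|f\|_2+|\lambda|\|wu\|_2\big)+|\gamma|\|u\|_2\big(\|f\|_2+|\lambda|\|u\|_2\big)\\
&\les\|w^{-1}f\|_2^2+|\lambda|\|w^{-1}f\|_2\|wu\|_2.
\end{align*}
Hence $\|wu\|_2\les\|w^{-1}f\|_2$.
\end{proof}

\subsection{The radial energy identity}

Write $x=r\omega$ with $\omega\in S^{n-1}$. In the rest of this section $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(S^{n-1};\C^{2^N})$, and a prime denotes $\partial_r$. We first recall the polar form of the Dirac operator, cf.\ \cite{Thaller}. Let
\[
J=i\alpha\cdot\omega,\qquad K=\frac{n-1}2-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).
\]
Then $J^*=-J$, $J^2=-I$ and $J\beta=-\beta J$. The operator $K$ acts only on $\omega$ and commutes with $\beta$. It is symmetric, because each summand is a product of two commuting skew-symmetric operators. The anticommutation relations give
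\[
(\alpha\cdot x)(\alpha\cdot\nabla)=r\partial_r+\tfrac{n-1}2-K,\qquad
(\alpha\cdot\nabla)(\alpha\cdot x)=r\partial_r+\tfrac{n+1}2+K.
\]
The first formula says that $JD_0=\partial_r+\frac{n-1}{2r}-\frac Kr$. Computing $(\alpha\cdot x)(\alpha\cdot\nabla)(\alpha\cdot x)$ with each of the two formulas shows that $KJ=-JK$.

For real $\lambda$ set
\[
A=\frac Kr+\lambda J-mJ\beta.
\]
The three summands anticommute in pairs, and $J\beta$ is Hermitian with square $I$. Therefore
\be\label{eq:A}
A^2=\frac{K^2}{r^2}+m^2-\lambda^2,\qquad A^*=A-2\lambda J,\qquad A'=-\frac K{r^2}.
\ee

Let $\tau>0$ be integrable and locally Lipschitz on $(0,\infty)$, and let $\phi(r)=\int_0^r\tau$. Given $u\in C_c^\infty(\R^n)$, put
\[
v=e^\phi r^{\frac{n-1}2}u,\qquad g=e^\phi r^{\frac{n-1}2}(H-\lambda)u.
\]
The formula for $JD_0$ turns the second relation into
\be\label{eq:ode}
v'=y+h,\qquad\text{where}\quad y=(A+\tau)v,\quad h=J(g-Vv).
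\ee
Both $y$ and $h$ are smooth in $\omega$, since $g-Vv$ does not involve $V$. With $\kappa^2=\lambda^2-m^2+\tau^2$, define the energy
\[
F(r)=\|y\|^2+\la Mv,v\ra,\qquad M=\tau^2-A^2-A'=\kappa^2-\frac{K^2-K}{r^2}.
\]
With $v'$ in place of $y$, this would be the usual energy for the Helmholtz equation. Using $y$ keeps derivatives of $h$ out of $F'$.

\begin{lemma}\label{lem:identity}
Let $Y=2(\tau-\lambda J)y+r^{-2}Kv$. For almost every $r$,
\[
F'=4\tau\|y\|^2+2\tau'\Re\la y,v\ra+\la M'v,v\ra+2\Re\la Y,h\ra.
\]
\end{lemma}

\begin{proof}
Since $y'=(A'+\tau')v+(A+\tau)v'$,
\[
F'=2\Re\la y,(A'+\tau')v\ra+\la M'v,v\ra+2\Re\la(A^*+\tau)y+Mv,v'\ra.
\]
We have $Mv=(\tau-A)y-A'v$, so $(A^*+\tau)y+Mv=Y$ by \eqref{eq:A}. Substitute $v'=y+h$. As $J$ is skew-adjoint, $2\Re\la Y,y\ra=4\tau\|y\|^2-2\Re\la A'v,y\ra$, and the two terms containing $A'v$ cancel.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

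Both sides of \eqref{eq:key} are continuous on $H^1$, so we may assume $u\in C_c^\infty$. Let $k=\sqrt{\lambda_0^2-m^2}$. For a large $r_0\ge1$, to be chosen, take
\[
\tau(r)=\frac k{12}\min\Big\{\Big(\frac{r_0}r\Big)^{1/12},\Big(\frac{r_0}r\Big)^{1+\delta}\Big\},\qquad
\mu(r)=\frac2r\min\Big\{1,\Big(\frac{r_0}r\Big)^{\delta}\Big\}.
\]
We have $\kappa\ge\max(k,\tau)$ and $m\le|\lambda|\le\lambda_0\kappa/k$. With $a(r)=(1+r)^{-1-2\delta}$,
\be\label{eq:weights}
|\tau'|\le\tfrac1{12}\kappa\mu,\qquad r\mu\tau\ge\tfrac k6\,r_0^{1/12}a.
\ee
Indeed, for $r<r_0$ we have $|\tau'|=\frac1{24}\tau\mu$ and $r\mu\tau=\frac k6(r_0/r)^{1/12}$. For $r>r_0$ we have $|\tau'|\le2\tau/r\le\frac1{12}k\mu$ and $r\mu\tau=\frac k6(r_0/r)^{1+2\delta}$.

Let $E=\|y\|^2+\kappa^2\|v\|^2$. Lemma~\ref{lem:identity} and $M'=2\tau\tau'+2r^{-3}(K^2-K)$ give
\be\label{eq:Fprime}
F'+\mu F=\mu E+4\tau\|y\|^2+I_1+I_2+I_3+2\Re\la Y,Jg\ra,
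\ee
where
\begin{gather*}
I_1=2\tau'\big(\Re\la y,v\ra+\tau\|v\|^2\big),\qquad
I_2=\Big(\frac2r-\mu\Big)\frac{\la(K^2-K)v,v\ra}{r^2},\\
I_3=-2\Re\la Y,JVv\ra.
\end{gather*}
We estimate these three terms with constants that depend on neither $r_0$ nor $\lambda$.

By the first inequality in \eqref{eq:weights}, $|I_1|\le3|\tau'|E/\kappa\le\frac14\mu E$.

The factor $\frac2r-\mu$ vanishes for $r\le r_0$ and lies between $0$ and $\frac2r$ for $r>r_0$. Also $K^2-K=(K-\frac12)^2-\frac14\ge-\frac14$. Therefore
\[
I_2\ge-\mathbf 1_{\{r>r_0\}}\frac{E}{2k^2r^3}\ge-\frac{\mu E}{4k^2r_0^2}.
\]

Finally, $r^{-1}Kv=y-(\tau+\lambda J-mJ\beta)v$, so that pointwise
\be\label{eq:Y}
|Y|\les\kappa|y|+r^{-1}\big(|y|+\kappa|v|\big).
\ee
Using $|V|\le C_Va$, $\kappa\ge\tau$, $ra\le1$ and the second inequality in \eqref{eq:weights}, we get
\[
|I_3|\le Ca\|y\|E^{1/2}+\frac{Ca}{r\kappa}E
\le4\tau\|y\|^2+\frac{C'a}{r\tau}E
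\le4\tau\|y\|^2+C''r_0^{-1/12}\mu E.
\]

Now fix $r_0$ so large that $(2kr_0)^{-2}+C''r_0^{-1/12}\le\frac14$, and allow later constants to depend on it. Multiplying \eqref{eq:Fprime} by the integrating factor $\rho(r)=\exp\int_{r_0}^r\mu$ yields
\be\label{eq:monotone}
(\rho F)'\ge\tfrac12\rho\mu E-2\rho|\la Y,Jg\ra|.
\ee
Both $\mu$ and $\tau$ are integrable at infinity, and $\rho=(r/r_0)^2$ for $r\le r_0$. Thus, with $r_*=\min(r,1)$, the functions $\rho$, $\rho\mu$ and $e^\phi$ are comparable to $r_*^2$, $r_*w^2$ and $1$, respectively. The function $\rho F$ is locally Lipschitz, vanishes for large $r$, and is $O(r^{n-1})$ as $r\to0$. Integrating \eqref{eq:monotone} and using $\kappa^2\gtrsim\lambda^2$, we obtain
\be\label{eq:integrated}
\lambda^2\int_{\R^n}r_*w^2|u|^2\,dx\les\int_0^\infty\rho\mu E\,dr\le4\int_0^\infty\!\!\int_{S^{n-1}}\rho|Y||g|\,d\omega\,dr.
\ee
To bound the right side, observe that $r_*(\kappa+r^{-1})\les|\lambda|$ and
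\[
|y|+\kappa|v|\les r^{\frac{n-1}2}\big(|\nabla u|+(\kappa+r^{-1})|u|\big).
\]
Together with \eqref{eq:Y}, these give $\rho|Y|\les|\lambda|r^{\frac{n-1}2}(|\nabla u|+|\lambda||u|)$. So \eqref{eq:integrated} implies
\[
|\lambda|\int\min(|x|,1)\la x\ra^{-2\sigma}|u|^2\,dx\les\int|(H-\lambda)u|\,\big(|\nabla u|+|\lambda||u|\big)\,dx.
\]
A translate of $V$ by a unit vector $x_0$ satisfies the same hypothesis with $8C_V$ in place of $C_V$. The last inequality therefore also holds with the weight on the left centered at $x_0$. Since $\min(|x|,1)+\min(|x-x_0|,1)\ge1$, the sum of the two inequalities gives \eqref{eq:key}. \qed

\section{Extension to the real axis}\label{sec:real}

It remains to combine the two energy ranges and pass to boundary values. Write $T(z)=w\mR_V(z)w$ and $T_0(z)=w\mR_0(z)w$, with $\sigma$ so small that $V_0=w^{-2}V$ is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:limap}]
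The resolvent identities $T=(I-TV_0)T_0=T_0(I-V_0T)$ give
\[
T(z)-T(z')=\big(I-T(z)V_0\big)\big(T_0(z)-T_0(z')\big)\big(I-V_0T(z')\big).
\]
Let $z$ and $z'$ tend to a point $\lambda\in\Omega$ from the same half-plane. The outer factors stay bounded by \eqref{eq:complex}, and the middle factor tends to zero by (a) and \eqref{eq:factor}. So $T(\lambda\pm i0)$ exists in norm, and \eqref{eq:limap} follows from \eqref{eq:complex}.

Now assume the hypotheses of Theorem~\ref{thm:main}, and take $\sigma$ as in Section~\ref{sec:small}. By Proposition~\ref{prop:low}, $T(z)$ is bounded for nonreal $z$ within some distance $2\eps$ of $\pm m$. It is bounded for $|\Re z|\ge m+\eps$ by \eqref{eq:complex}, and trivially for $|\Im z|\ge\eps$. Hence
\be\label{eq:all}
\sup_{z\notin\R,\ |\Re z|>m}\|T(z)\|_{2\to2}<\infty,
\ee
and the boundary values inherit this bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
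We check the hypotheses of Proposition~\ref{prop:kato}, with $\sigma$ as in Section~\ref{sec:small}. Condition \eqref{eq:smooth} for $\mR_V$ follows from \eqref{eq:all}. For $\mR_0$ it follows away from the thresholds from \eqref{eq:complex} with $V=0$. Near $m$ it follows from Lemma~\ref{lem:expansion}, since $c(z)-c(\bar z)$ is bounded. Near $-m$ we apply the same lemma to $-D_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Agmon} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

\bibitem{BG} A. Berthier and V. Georgescu, \emph{On the point spectrum of Dirac operators}, J. Funct. Anal. 71 (1987), 309--338.

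\bibitem{BC} N. Boussa\"\i d and A. Comech, \emph{On spectral stability of the nonlinear Dirac equation}, J. Funct. Anal. 271 (2016), 1462--1524.

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DF} P. D'Ancona and L. Fanelli, \emph{Strichartz and smoothing estimates for dispersive equations with magnetic potentials}, Comm. Partial Differential Equations 33 (2008), 1082--1112.

\bibitem{DO} P. D'Ancona and M. Okamoto, \emph{On the cubic Dirac equation with potential and the Lochak--Majorana condition}, arXiv:1706.06479.

\bibitem{Dat} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747.

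\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, arXiv:1706.05257.

\bibitem{EGS} M. B. Erdo\u{g}an, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009), 687--722.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, \emph{The Dirac equation in two dimensions: dispersive estimates and classification of threshold obstructions}, arXiv:1606.00871.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{Dispersive estimates for massive Dirac operators in dimension two}, arXiv:1707.05459.

\bibitem{GM} V. Georgescu and M. M\u{a}ntoiu, \emph{On the spectral theory of singular Dirac type Hamiltonians}, J. Operator Theory 46 (2001), 289--321.

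\bibitem{Kato59} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{Kato66} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{LSV} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Resolvent estimates for the Schr\"odinger operator with $L^\infty$ electric and magnetic potentials and applications to the local energy decay}, arXiv:2604.09936.

\bibitem{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, \emph{Resolvent estimates for the magnetic Schr\"odinger operator in dimensions $\ge2$}, arXiv:1904.00693.

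\bibitem{RS4} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.

\bibitem{Sh1} J. Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, arXiv:1604.03852.

\bibitem{Sh2} J. Shapiro, \emph{Semiclassical resolvent bound for compactly supported $L^\infty$ potentials}, arXiv:1802.09008.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{Vod} G. Vodev, \emph{Resolvent estimates for the magnetic Schr\"odinger operator}, arXiv:1402.2065.

\bibitem{Yam} O. Yamada, \emph{A remark on the limiting absorption method for Dirac operators}, Proc. Japan Acad. Ser. A Math. Sci. 69 (1993), 243--246.

\end{thebibliography}

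\end{document}
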